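\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\Oh^{\star}}
\newcommand{\DP}{\mathtt{DP}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\nxt}{\mathtt{next}}
\newcommand{\PC}{\ensuremath{P \mid\mid \Sigma w_j C_j}}
\newcommand{\PU}{\ensuremath{P \mid\mid \Sigma w_j U_j}}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\parbox{0.94\linewidth}{%
  #1\\[2pt]\emph{Input:} #2\\\emph{Task:} #3}}\end{center}}

\title{Simpler and Faster Exponential Algorithms\\ for Multi-Machine Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

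\begin{document}
\maketitle

\begin{abstract}
Dhar, D\"urr, Ghazy, Greilhuber and W\k{e}grzycki [ESA'26] showed that the total weighted
completion time of $n$ jobs on any number of identical machines (\PC) can be minimized in time
$\Oh(2.755^n)$. Their proof treats few and many machines separately, and relies on a data
structure for three-dimensional linear programming queries. We give a short, self-contained
proof of the stronger bound $\Oh(n^2\, 6^{n/2}) \le \Oh(2.45^n)$. It uses one recurrence for
every number of machines, and its only subroutine evaluates a minimum of lines at given points.

We also reprove their $\Os(2^n)$ bound for the weighted number of tardy jobs (\PU) by a direct
dynamic program that runs in time $\Oh(n\,2^n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Scheduling $n$ jobs on parallel machines amounts to partitioning the jobs and then sequencing
each part. Dynamic programming finds the best partition by adding one machine at a time, and
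inspects $3^n$ pairs of nested job sets for each machine. For which objectives can this
enumeration be avoided, and how much machinery does that take?

We consider two objectives. Job $j$ has a processing time $p_j$, a weight $w_j$ and possibly a
due date $d_j$. It must run without interruption on one of $m$ identical machines, each of which
handles one job at a time. Let $C_j$ be the time at which it finishes, and let $U_j$ be $1$ if
$C_j>d_j$ (the job is \emph{tardy}) and $0$ otherwise. Following Graham et al.~\cite{GLLR}, we
write \PC{} and \PU{} for the problems of minimizing $\sum_j w_jC_j$ and $\sum_j w_jU_j$.

On one machine, \PC{} is solved by sorting~\cite{Smith}, while two machines make it
NP-hard~\cite{BCS}. Lent\'e et al.~\cite{LLST} solved both problems in time
$\Os(3^n)$.\footnote{The notation $\Os$ suppresses factors polynomial in $n$.} The main theorem
of Dhar et al.~\cite[Theorem~1]{DDGGW} lowers the bound for \PC{} to $\Oh(2.755^n)$. We give a
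simpler proof of that theorem, which also yields a smaller base.

\begin{restatable}{theorem}{ThmC}\label{thm:C}
There is a deterministic algorithm for \PC{} with running time
$\Oh(n^2\,6^{n/2})\le \Oh(2.45^n)$.
\end{restatable}

The proof in~\cite{DDGGW} has two parts. For two and three machines, a meet-in-the-middle
algorithm is run on every subset of the jobs. This takes a change of variables to reduce the
dimension, convex hulls in three dimensions, and the query structure of Guibas et
al.~\cite{GSC}. From the fourth machine on, a different recurrence enumerates the machine with
the fewest jobs, and an entropy estimate bounds its cost.

Our proof needs neither part. It meets in the middle \emph{inside each transition} of the
dynamic program. A transition concerns a single machine, so the two halves communicate through a
single number, however large $m$ is. The only subroutine left is a short divide-and-conquer
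procedure, which we prove in full.

The bound $\Os(2^n)$ for tardy jobs~\cite[Theorem~2]{DDGGW} was obtained from Moore's
algorithm~\cite{Moore} and Fast Subset Convolution~\cite{BHKK}. An independent short argument
removes both tools.

\begin{restatable}{theorem}{ThmU}\label{thm:U}
There is a deterministic algorithm for \PU{} with running time $\Oh(n\,2^n)$.
\end{restatable}

\paragraph*{Origin of the ideas}
The dynamic program behind Theorem~\ref{thm:C} is the standard one~\cite{LLST}, and
meet-in-the-middle goes back to Horowitz and Sahni~\cite{HS}. From Dhar et al.~\cite{DDGGW} we
take the idea of halving the sorted job list and reading identity~\eqref{eq:split} below as a
linear query. Speeding up a dynamic program with a minimum of lines is the folklore ``convex hull
trick'', and Lemma~\ref{lem:lines} is a form of the usual search for row minima of a monotone
matrix (see~\cite{AKMSW}). Changing a subset one block of coordinates at a time is familiar from
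Yates' algorithm (see~\cite{BHKK}). Our contribution is recurrence~\eqref{eq:rec}, which puts
these ideas together. Theorem~\ref{thm:U} adds due dates to a folklore dynamic program for
\textsc{Bin Packing} (see~\cite[Section~10.5]{Laaksonen}).

\paragraph*{Further related results}
For fixed $m\le 6$, Dhar et al.\ give separate bounds for \PC. Theorem~\ref{thm:C} improves those
for $m=5$ and $m=6$, which are $\Oh(2.726^n)$ and $\Oh(2.733^n)$. Their algorithms for $m\le4$
remain faster than ours. We revisit neither these nor their conditional result on
\textsc{Bin Packing}. More recently, Stoian~\cite{Stoian} obtained truly sub-$3^n$ time for
general min-sum subset convolution through min-plus matrix products. Our transition is a special
case of this convolution, and its structure makes matrix products unnecessary.

\paragraph*{Organization of the paper}
Section~\ref{sec:overview} outlines the ideas, and Section~\ref{sec:prelim} fixes notation and
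provides the subroutine. Sections~\ref{sec:C} and~\ref{sec:U} contain the proofs of
Theorems~\ref{thm:C} and~\ref{thm:U}.

\section{Technical Overview}\label{sec:overview}

\subsection{Weighted completion time}

\defproblem{\PC}{Non-negative integers $p_j,w_j$ for $j=1,\dots,n$, and an integer $m\ge1$.}
{Find the least value of $\sum_j w_jC_j$ over all schedules on $m$ identical machines.}

Sort the jobs by $p_j/w_j$ and cut the list into halves $A$ and $B$. A new machine runs some set
$X\subseteq A$, followed by some set $Y\subseteq B$. The $3^n$ algorithm chooses $X$ and $Y$
together. We choose $Y$ first and leave its starting time $t$ open, so that the cost incurred so
far is a linear function of $t$. Choosing $X$ then fixes $t$. In the first step, a job of $B$ has
three possible roles (on an earlier machine, on the new machine, or unscheduled), while a job of
$A$ has only two. In the second step it is the other way round. Each step therefore involves
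about $2^{n/2}\cdot3^{n/2}=6^{n/2}$ objects.

\subsection{Weighted number of tardy jobs}

\defproblem{\PU}{Non-negative integers $p_j,w_j,d_j$ for $j=1,\dots,n$, and an integer $m\ge1$.}
{Find the least value of $\sum_j w_jU_j$ over all schedules on $m$ identical machines.}

As in~\cite{DDGGW}, we determine all job sets that can be finished on time. We fill the machines
one after another, one job at a time. For each job set it suffices to remember one partial
schedule: the one with the fewest machines and, among those, the least load on the last machine.

\section{Preliminaries}\label{sec:prelim}

Running times refer to the model of~\cite{DDGGW}: a RAM with unit-cost arithmetic on words of
$\Theta(L)$ bits, for inputs of length $L$. Every number and every job set below fits into
$\Oh(1)$ words.

\paragraph*{Notation}
Let $[n]=\{1,\dots,n\}$. The total processing time and the total weight of a set
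$S\subseteq[n]$ are written $p(S)$ and $w(S)$. A \emph{line} is a function
$\ell(t)=a_\ell t+b_\ell$ with integer coefficients, and $a_\ell$ is its \emph{slope}.

\paragraph*{Minima of Lines}

\begin{lemma}[Folklore]\label{lem:lines}
Given a list $\mathcal L$ of $N\ge1$ lines and a list $T$ of $Q\ge1$ integer points, the values
$\min_{\ell\in\mathcal L}\ell(t)$ for all $t\in T$ can be computed in total time
$\Oh((N+Q)\log(2Q))$.
\end{lemma}

\begin{proof}
Sort $T$, and store with each point the least value seen there so far, initially $\infty$. Then
proceed recursively, stopping when either list is empty. Let $t^*$ be a median of $T$. Scan
$\mathcal L$ for a line $\ell^*$ that is lowest at $t^*$, and update every $t\in T$ with the value
$\ell^*(t)$. By the choice of $\ell^*$, all $\ell\in\mathcal L$ and $t\in T$ satisfy
\[
  \ell(t)-\ell^*(t)\;\ge\;(a_\ell-a_{\ell^*})(t-t^*).
\]
So $\ell(t)<\ell^*(t)$ is possible only if this product is negative. Hence two recursive calls
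suffice: one on the lines with $a_\ell>a_{\ell^*}$ and the points $t<t^*$, and one on the lines
with $a_\ell<a_{\ell^*}$ and the points $t>t^*$.

Calls at the same depth share no lines and no points, so together they take time $\Oh(N+Q)$. The
number of points at least halves from one call to the next, so the depth is $\Oh(\log(2Q))$.
\end{proof}

\section{Weighted completion time}\label{sec:C}

This section proves the main result.

\ThmC*

Number the jobs so that $p_1/w_1\le\dots\le p_n/w_n$, where the ratio is $\infty$ if $w_j=0$.
Then $p_jw_k\le p_kw_j$ whenever $j<k$. Put $A=[\lfloor n/2\rfloor]$ and $B=[n]\setminus A$. Let
$\cost(Z)$ denote the optimum for the job set $Z$ on one machine.

\begin{lemma}[Smith's rule~\cite{Smith}]\label{lem:smith}
Every $Z\subseteq[n]$ satisfies $\cost(Z)=\sum_{j,k\in Z,\ j\le k}p_jw_k$. In particular, for
$X\subseteq A$ and $Y\subseteq B$,
\begin{equation}\label{eq:split}
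  \cost(X\cup Y)=\cost(X)+\cost(Y)+w(Y)\,p(X).
\end{equation}
\end{lemma}

\begin{proof}
Idle time never helps. A schedule without idle time pays $p_jw_j$ for each job $j$. For each pair
$j<k$, it also pays $p_jw_k$ if $j$ runs first and $p_kw_j$ otherwise. Running the jobs by
increasing index attains the smaller amount for all pairs at once. To get~\eqref{eq:split}, group
the terms by whether both indices lie in $X$, both lie in $Y$, or $j\in X$ and $k\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A schedule occupies at most $n$ machines, so assume $m\le n$. Let $\DP[i,S]$ be the optimum for
the job set $S$ on $i$ machines. Thus $\DP[1,S]=\cost(S)$, and we want $\DP[m,[n]]$.

\medskip\noindent\textbf{The recurrence.}
Fix $i\ge2$. Machine $i$ receives some jobs $X$ from $A$ and some jobs $Y$ from $B$, and the
remaining jobs are scheduled optimally on the other machines. By~\eqref{eq:split},
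\[
  \DP[i,S]=\min_{X\subseteq S\cap A}\ \min_{Y\subseteq S\cap B}
  \bigl\{\cost(X)+\DP[i-1,(S\setminus X)\setminus Y]+\cost(Y)+w(Y)\,p(X)\bigr\}.
\]
For every $M\subseteq[n]$, define the following minimum of lines in the variable $t$:
\begin{equation}\label{eq:env}
  E_{i,M}(t)=\min_{Y\subseteq M\cap B}\bigl\{\DP[i-1,M\setminus Y]+\cost(Y)+w(Y)\,t\bigr\}.
\end{equation}
Since $(S\setminus X)\cap B=S\cap B$ for $X\subseteq A$, the formula for $\DP[i,S]$ becomes
\begin{equation}\label{eq:rec}
  \DP[i,S]=\min_{X\subseteq S\cap A}\bigl\{\cost(X)+E_{i,S\setminus X}(p(X))\bigr\}.
\end{equation}

\medskip\noindent\textbf{Description of the algorithm.}
Algorithm~\ref{alg:C} evaluates~\eqref{eq:rec}, handling all terms with the same set
$M=S\setminus X$ in one batch.

\begin{algorithm}[ht]
\caption{Solving \PC{} for sorted jobs and $m\le n$}\label{alg:C}
\begin{algorithmic}[1]
\State Tabulate $p(S)$, $w(S)$ and $\DP[1,S]=\cost(S)$ for all $S\subseteq[n]$
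       \Comment{Lemma~\ref{lem:smith}}
\State Set all other entries of $\DP$ to $\infty$
\For{$i=2,\dots,m$}
  \For{$M\subseteq[n]$}
    \State Compute $E_{i,M}(p(X))$ for all $X\subseteq A\setminus M$
           \Comment{Lemma~\ref{lem:lines} on the lines in~\eqref{eq:env}}
    \For{$X\subseteq A\setminus M$}
      \State $\DP[i,M\cup X]\gets\min\{\DP[i,M\cup X],\ \cost(X)+E_{i,M}(p(X))\}$
    \EndFor
  \EndFor
\EndFor
\State \Return $\DP[m,[n]]$
\end{algorithmic}
\end{algorithm}

\medskip\noindent\textbf{Proof of correctness.}
By induction, the entries $\DP[i-1,\cdot]$ used in~\eqref{eq:env} are correct when round $i$
starts. In that round, $\DP[i,S]$ is updated exactly once for each $X\subseteq S\cap A$, namely
when $M=S\setminus X$. Its final value is therefore the right-hand side of~\eqref{eq:rec}.

\medskip\noindent\textbf{Running-time analysis.}
The initialization takes time $\Oh(n^2 2^n)$. In one round, the total numbers of lines and of
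points passed to Lemma~\ref{lem:lines} are
\[
  \sum_{M\subseteq[n]}2^{|M\cap B|}=2^{|A|}\,3^{|B|}
  \qquad\text{and}\qquad
  \sum_{M\subseteq[n]}2^{|A\setminus M|}=3^{|A|}\,2^{|B|},
\]
respectively. Both are $\Oh(6^{n/2})$, and the logarithmic factor in the lemma is $\Oh(n)$. Each
of the fewer than $n$ rounds thus takes time $\Oh(n\,6^{n/2})$. The total is
$\Oh(n^2\,6^{n/2})$, which is $\Oh(2.45^n)$ because $6<2.45^2$.
\end{proof}

\begin{remark}
Round $i$ uses no structure of the table $\DP[i-1,\cdot]$. So the processing times may depend on
the machine: in each round, sort the jobs for that machine and recompute $A$, $B$, $p(\cdot)$ and
$\cost(\cdot)$. This solves the problem on any number $m$ of unrelated machines,
$R\mid\mid\Sigma w_jC_j$, in time $\Oh(mn\,6^{n/2})$.
\end{remark}

\section{Weighted number of tardy jobs}\label{sec:U}

We turn to the second objective.

\ThmU*

\begin{proof}
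A job with $p_j>d_j$ is always tardy, so we delete it and add its weight to the answer. Call a
job set \emph{feasible} if it has a schedule on $m$ machines without tardy jobs. The on-time jobs
of any schedule form a feasible set, and an on-time schedule of a feasible set can be completed by
appending the other jobs. Hence the optimum is the least value of $w([n]\setminus S)$ over
feasible sets $S$, and it remains to find these sets.

\medskip\noindent\textbf{Description of the algorithm.}
We fill machines $1,2,\dots$ in turn, without idle time. In \emph{state} $(i,t)$, the current
machine is $i$ and its load is $t$. States are compared lexicographically, and we start in
$(1,0)$. Job $j$ can always be placed on time on the next machine, which gives $(i+1,p_j)$. If
$t+p_j\le d_j$, it can also be appended to the current machine, which gives $(i,t+p_j)$. Let
$\nxt_j(i,t)$ be the smallest available outcome. By increasing $|S|$, compute
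\[
  F[\emptyset]=(1,0),\qquad F[S]=\min_{j\in S}\ \nxt_j\bigl(F[S\setminus\{j\}]\bigr).
\]
Declare $S$ feasible if the first coordinate of $F[S]$ is at most $m$. Including the final
minimization, this takes time $\Oh(n\,2^n)$.

\medskip\noindent\textbf{Proof of correctness.}
We first check that $\nxt_j$ is monotone. Let $(i,t)\le(i',t')$. If $\nxt_j(i',t')$ has first
coordinate at least $i+1$, then $\nxt_j(i,t)\le(i+1,p_j)\le\nxt_j(i',t')$. Otherwise $i=i'$ and
$t+p_j\le t'+p_j\le d_j$, so $\nxt_j(i,t)=(i,t+p_j)\le(i,t'+p_j)=\nxt_j(i',t')$.

By induction on $|S|$, it follows that $F[S]$ is the smallest state reachable by placing exactly
the jobs of $S$, in any order. Indeed, $F[S]$ is reachable by construction. A sequence that places
$j$ last is in some state $s\ge F[S\setminus\{j\}]$ just before doing so, and by monotonicity it
ends in a state that is at least $\nxt_j(s)\ge F[S]$.

Finally, a sequence of placements that ends on a machine $i\le m$ is an on-time schedule on $m$
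machines. Conversely, such a schedule yields such a sequence if we drop idle time and empty
machines and list the jobs machine by machine. So exactly the feasible sets are declared feasible.
\end{proof}

\end{document}
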